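\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage, amsthm, amssymb, amsfonts, hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\f}{\mathfrak}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The classification of small semisimple subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Call a semisimple subalgebra $\f k$ of a complex semisimple Lie algebra
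$\f g$ \emph{small} if there is a number $b(\f k,\f g)$ such that every
irreducible finite dimensional $\f g$-module contains an irreducible
$\f k$-module of dimension less than $b(\f k,\f g)$. Willenbring and
Zuckerman \cite{WZ} showed that $\f k$ is small when the simple factors of
$\f g$ avoid a finite set depending on $\dim\f k$. Our purpose is to decide
smallness for every pair:

\begin{thmA}
A semisimple subalgebra $\f k\subseteq\f g$ is small if and only if its
projection to each simple factor of $\f g$ is small. Let $\f g$ be simple.
\begin{enumerate}
\item If $\f g=\f{sl}(V)$, then $\f k$ fails to be small if and only if it
has an ideal $\f k_1\neq0$ whose group has a dense orbit on the direct sum
of $1+\dim V^{\f k_1}$ copies of $V/V^{\f k_1}$.
\item If $\f g$ is not of type $A$, then $\f k$ fails to be small if and
only if it contains, up to an automorphism of $\f g$, one of the subalgebras
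in Table \ref{tab_main} of Section \ref{sec_tables}.
\end{enumerate}
\end{thmA}

For example, a semisimple subalgebra of $E_8$ is small unless it contains
$E_7$, and an irreducible subalgebra of $\f{sl}(V)$ is small as soon as it has
one nonconstant invariant polynomial on $V$. Part (1) is a criterion rather
than a list, because every module of a semisimple group with a dense orbit
gives an exception, and no list of those modules is known. It becomes a list
when $\f k$ is simple or $V$ is irreducible (Corollary \ref{cor_A}). We also
obtain an estimate for $b(\f k,\f g)$ that covers all small pairs. Here $\rho$
is half the sum of the positive roots, and both norms come from the Killing
form of $\f g$.

\begin{thmB}
If $\f k$ is small, then every irreducible finite dimensional $\f g$-module
contains an irreducible $\f k$-module whose highest weight $\mu$ satisfies
$\|\mu+2\rho_{\f k}\|\leq\|\rho_{\f g}\|$.
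\end{thmB}

Smallness is equivalent to property (A) of Tsanov and Staneva \cite{TS}: some
multiple of every dominant weight is the highest weight of a module with a
$\f k$-fixed vector. They raised the problem of characterizing the reductive
subgroups with this property. They gave sufficient conditions that depend
only on the two root systems, and solved the problem for $\f k$ of type $A_1$
or $E_8$. Theorem A solves it for all semisimple $\f k$. Dense orbits on a given
flag variety are studied in \cite{Ki,Ri}, and dense orbits in the minimal
nilpotent orbit in \cite{BK,Pa}; several subalgebras of Table \ref{tab_main}
occur in those papers. The best value of $b(\f k,\f g)$ for the principal
$\f{sl}_2$ in $\f{sl}_n$ is found in \cite{LW}.

Section \ref{sec_inv} collects the invariant theory that we need. Section
\ref{sec_rep} gives several reformulations of smallness and proves Theorem B.
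Theorem A is proved in Section \ref{sec_A} for $\f{sl}_n$, in Section
\ref{sec_BCD} for the other classical algebras, and in Section \ref{sec_E} for
the exceptional ones. One entry of the table, $F_4A_1\subset E_7$, needs a
separate computation, which occupies Section \ref{sec_example}.

\section{Invariant theory.}\label{sec_inv}

Our general reference is \cite{PV}. All modules are finite dimensional, and
$K$ is the simply connected group with Lie algebra $\f k$. We write $W^p$ for
the direct sum of $p$ copies of $W$. We say that $K$ \emph{has invariants} on
a variety $Y$ if $\C[Y]^K\neq\C$.

\begin{lemma}\label{lem_dense}
Let $Y\neq\{0\}$ be an irreducible closed $K$-stable cone in a $K$-module,
with $\C[Y]$ factorial. The transcendence degree of $\C[Y]^K$ is the
codimension of a generic orbit. If $K$ has no invariants on $Y$, then the
isotropy algebra of a point of the dense orbit contains a nonzero nilpotent
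element. In particular, $\dim\f k>\dim Y$ in that case.
\end{lemma}
\begin{proof}
The first statement is in \cite[\S2]{WZ}. If the isotropy algebra has no
nonzero nilpotent element, then the isotropy group is reductive and the dense
orbit is affine. Its complement contains $0$, so it is a nonempty $K$-stable
hypersurface. The equation of that hypersurface is a nonconstant invariant.
\end{proof}

The \emph{index} of a module $E$ at a simple factor $\f k_1$ of $\f k$ is the
ratio of the trace form of $E$ to the Killing form on $\f k_1$. The next lemma
is a variant of the criterion of Andreev, Vinberg and Elashvili \cite{AVE}.

\begin{lemma}\label{lem_index}
If $K$ has no invariants on a module $E\neq0$, then the index of $E$ at some
simple factor lies strictly between $0$ and $1$.
\end{lemma}
\begin{proof}
We may assume that $\f k$ acts faithfully. Take $v$ in the dense orbit and an
$\f{sl}_2$-triple $(e,h,f)$ with $ev=0$. The surjection $\f k\to E$,
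$x\mapsto xv$, commutes with $e$. So the Jordan partition of $e$ on $E$ is
contained in that of $\ad e$. The rank of $e$ on $E$ is strictly smaller than
that of $\ad e$, because $e\in[e,\f k]$ is in the kernel of the surjection. A
Jordan block of size $d$ contributes $(d^3-d)/3$ to $\tr h^2$. Hence
$\tr_E h^2<\tr_{\f k}(\ad h)^2$. Both sides are sums of nonnegative terms over
the simple factors, and the lemma follows.
\end{proof}

We shall use the following classical lists. Modules are given up to
automorphisms of the group, and $Sp_m$ acts on $\C^m$.

\begin{thm}\label{thm_lists}\
\begin{enumerate}
\item[(a)] {\rm(\cite{Vi})} The nonzero modules without invariants of simple
groups are: $(\C^m)^a$ for $SL_m$ with $a<m$; $\Lambda^2\C^m$,
$(\Lambda^2\C^m)^2$ and $\Lambda^2\C^m\oplus\C^{m*}$ for $SL_m$ with $m\geq5$
odd; $\C^m$ for $Sp_m$; and $\C^{16}$ for $Spin_{10}$.
\item[(b)] {\rm(\cite{AVE})} The nontrivial irreducible modules of index less
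than $1/3$ of simple groups are the natural modules of $SL_m$, $Sp_m$ and
$SO_m$ $(m\geq6$ for the last$)$, of indices $\frac1{2m}$, $\frac1{m+2}$ and
$\frac1{m-2}$, and six sporadic modules. Three are orthogonal: $(G_2,\C^7)$,
$(B_3,\C^8)$, $(B_4,\C^{16})$, of indices $\frac14,\frac15,\frac27$. The
others are $(A_4,\Lambda^2\C^5)$, $(D_5,\C^{16})$, $(E_6,\C^{27})$, of indices
$\frac3{10},\frac14,\frac14$.
\item[(c)] {\rm(\cite{SK})} If $(\f k,M)$ is one of the last three pairs, then
$K\times SL_3$ has invariants on $M\otimes\C^3$.
\item[(d)] {\rm(\cite{AVE,SK})} Let $\f k$ be simple and let $M$ be nontrivial
and irreducible, with $\dim M\leq\dim\f k$. If $M$ is symplectic, then it is
the natural module of $Sp_m$ or one of $(C_3,\C^{14})$, $(A_5,\C^{20})$,
$(B_5,\C^{32})$, $(D_6,\C^{32})$, $(B_6,\C^{64})$, $(E_7,\C^{56})$. If $M$ is
orthogonal, then it is the natural module of $SO_m$, an orthogonal sporadic
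module of {\rm(b)}, an adjoint module, the second fundamental module of $C_q$
with $q\geq3$, or $(F_4,\C^{26})$.
\item[(e)] {\rm(\cite{MS,Bo})} The compact connected semisimple linear groups
that are transitive on the unit sphere are $SO(n)$, $SU(m)$, $Sp(q)$,
$Sp(q)Sp(1)$, $G_2$, $Spin(7)$ and $Spin(9)$, acting on $\R^n$, $\C^m$,
$\HH^q$, $\HH^q$, $\R^7$, $\R^8$ and $\R^{16}$.
\end{enumerate}
\end{thm}

\section{Representation theory.}\label{sec_rep}

\subsection{Good nodes and balanced elements.}
Let $G$ be the simply connected group with Lie algebra $\f g$, and let
$L(\la)$ be its irreducible module of highest weight $\la$. We number the
fundamental weights $\om_i$ as in Bourbaki. Let $X_i$ be the closure of the
orbit of a highest weight vector of $L(\om_i)$. Then
$\C[X_i]=\bigoplus_N L(N\om_i)^*$, and this ring is factorial (see
\cite[\S3]{WZ}).

Fix compact forms $\f k_c\subseteq\f g_c$, with groups $K_c$ and $G_c$, and
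identify weights with elements of $\f g_c$ by means of the Killing form.

\begin{dfn}
An element of $\f g_c$ is \emph{balanced} if it is orthogonal to $\f k_c$. A
node $i$ of the Dynkin diagram of $\f g$ is \emph{good} if $K$ has invariants
on $X_i$, and \emph{bad} otherwise.
\end{dfn}

By the Kempf--Ness theorem (see \cite{PV,He}), $L(N\la)^K\neq0$ for some $N>0$
if and only if $\la$ is $G_c$-conjugate to a balanced element.

\begin{prop}\label{prop_equiv}
The following are equivalent:
\begin{enumerate}
\item $\f k$ is small;
\item every node is good;
\item there is $m>0$ with $L(m\la)^K\neq0$ for all dominant weights $\la$;
\item every element of $\f g_c$ is $G_c$-conjugate to a balanced element.
\end{enumerate}
\end{prop}
\begin{proof}
Each $K$-isotypic component of $\C[X_i]$ is finitely generated over
$\C[X_i]^K$. If $i$ is bad, then each irreducible $\f k$-module therefore occurs
in only finitely many $L(N\om_i)$. Only finitely many irreducible
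$\f k$-modules have dimension below a given bound. So (1) implies (2).

That (2) implies (1) and (3) is the argument of \cite{WZ}. Choose $m$ with
$L(m\om_i)^K\neq0$ for all $i$. Multiplication by an invariant in the integral
domain $\bigoplus_\la L(\la)$ embeds the $K$-module $L(\la)$ in
$L(\la+m\om_i)$. This gives (3), and it reduces (1) to the finitely many $\la$
with all coordinates less than $m$.

The conjugates of balanced elements form a closed cone. So the Kempf--Ness
theorem shows that (3) implies (4), and that (4) implies (2).
\end{proof}

Condition (2) involves one simple factor of $\f g$ at a time, which proves
the first sentence of Theorem A. Note also that subalgebras of small
subalgebras are small. If $\f k\subseteq\f m\subseteq\f g$ and $\f k$ is small
in $\f m$, then it is small in $\f g$. Two nodes belonging to dual modules are
good or bad together.

\begin{lemma}\label{lem_tools}\
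\begin{enumerate}
\item[(a)] If $\dim\f k\leq\dim X_i$, then $i$ is good.
\item[(b)] Suppose that $j$ is the only node adjacent to $i$. If $i$ is good
and $L(\om_i)^K=0$, then $j$ is good.
\item[(c)] If $\f k$ is fixed pointwise by a Chevalley involution of $\f g$,
then $\f k$ is small.
\item[(d)] If $\f k$ is small, then some balanced regular element has finite
stabilizer in $K_c$. Moreover $\dim\f k$ is at most the number of positive
roots of $\f g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) is contained in Lemma \ref{lem_dense}.

(b) Let $f\in\C[X_i]$ be an irreducible homogeneous invariant. Its degree $d$
is at least $2$. Its divisor in the full flag variety is reduced, so it meets
a general fibre of the $\mathbb P^1$-fibration attached to the simple root
$\alpha_i$ in $d$ distinct points. The discriminant of $f$ along the fibres is
therefore a nonzero $K$-invariant section of the line bundle of weight
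$d(d-1)(2\om_i-\alpha_i)$. This weight is a positive multiple of $\om_j$.

(c) The compact forms may be chosen stable under the involution. Then
$\f g_c$ has a Cartan subalgebra on which it acts by $-1$, and this subalgebra
consists of balanced elements.

(d) The map $G_c\times\f k_c^\perp\to\f g_c$ is onto. By Sard's theorem it is
a submersion at $(1,x)$ for some regular $x$. Thus
$[\f g_c,x]+\f k_c^\perp=\f g_c$, which says that the centralizer of $x$ meets
$\f k_c$ trivially. As $x$ is balanced, $K_c\cdot x$ is isotropic in the
symplectic manifold $G_c\cdot x$. This gives the inequality.
\end{proof}

We refer to an application of (a) by the words \emph{by dimension}.

\subsection{The size of the lowest $\f k$-type.}
The identity \eqref{eq_spline} below is well known; see \cite{He,DV,CM}.

\begin{proof}[Proof of Theorem B]
Let $\f t$ be a Cartan subalgebra of $\f k_c$ and $\pi$ the product of the
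positive roots of $\f k$. Let $\pm\beta_1,\dots,\pm\beta_d$ be the nonzero
weights of $\f g/\f k$, with multiplicity. Put
$Z=\sum_j[-\frac12,\frac12]\beta_j$. Let $m_\mu$ be the multiplicity in
$L(\la)$ of the $\f k$-module of highest weight $\mu$, and let $\nu$ be the
projection to $\f k_c$ of the invariant measure on
$G_c\cdot(\la+\rho_{\f g})$. Kirillov's character formula for $\f g$ and
Weyl's for $\f k$ give, for $t\in\f t$ and a constant $c\neq0$,
\begin{equation}\label{eq_spline}
\pi(t)\widehat\nu(t)=c\prod_j\frac{\sin(\beta_j(t)/2)}{\beta_j(t)/2}
\sum_\mu m_\mu\sum_{w}\operatorname{sgn}(w)\,e^{i(w(\mu+\rho_{\f k}),t)},
\end{equation}
where $w$ runs over the Weyl group of $\f k$. The right side is the Fourier
transform of a signed measure $\sigma$ supported in the union of the sets
$w(\mu+\rho_{\f k})+Z$ with $m_\mu\neq0$.

By Lemma \ref{lem_tools}(d), $K_c$ has finite stabilizers at almost all points
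of the flag manifold. So the projection of the orbit to $\f k_c$ is a
submersion almost everywhere, and $\nu$ is absolutely continuous. Its radial
part $\nu_+$ is thus carried by the open Weyl chamber. By Harish-Chandra's
formula for the Fourier transform of a regular orbit, $\sigma$ is a nonzero
multiple of $\nu_+/\pi$ on the open chamber. By Proposition
\ref{prop_equiv}(4), $0$ is in the support of $\nu$, hence in that of $\sigma$.
As $Z$ is stable under $-1$ and the Weyl group, $\mu+\rho_{\f k}\in Z$ for some
$\mu$ with $m_\mu\neq0$. For $\tau=\mu+2\rho_{\f k}$ we get
\[
\|\tau\|^2\leq\tfrac12\sum_j|\beta_j(\tau)|+(\rho_{\f k},\tau)
=\tfrac12\sum_{\alpha}|\alpha(\tau)|\leq\|\rho_{\f g}\|\,\|\tau\|,
\]
where $\alpha$ runs over the positive roots of $\f g$.
\end{proof}

\subsection{Small modules.}
A homomorphism from $\f k$ to a classical Lie algebra is a $K_c$-module $V$
over $\C$, $\HH$ or $\R$. We call $V$ \emph{small} if every skew-Hermitian
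operator on $V$ is conjugate, under $U(V)$, $Sp(V)$ or $SO(V)$ respectively,
to a balanced one. This agrees with Proposition \ref{prop_equiv}, and it makes
every module with trivial action small.

\begin{lemma}\label{lem_glue}
Let $V=V_1\oplus V_2$ with $V_1$ small. Then $V$ is small in each of the
following cases:
\begin{enumerate}
\item[(a)] $V$ becomes small when the action on $V_1$ is replaced by the
trivial one;
\item[(b)] $V_2$ is small;
\item[(c)] the scalars are $\R$ or $\HH$, and $\dim V_2\leq\dim V_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
An operator is balanced if its two diagonal blocks are. The group of $V_1$ can
be used to balance the first block without changing the second. So it is
enough to balance the second block, and (a) and (b) follow. In case (c) the
second block can be made zero. Over $\R$, use a Cartan subalgebra made of
rotations in coordinate planes, none of which lies in $V_2$. Over $\HH$, use the
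fact that for $a,b\geq0$ the matrix $\operatorname{diag}(ia,ib)$ is conjugate to
$i\left(\begin{smallmatrix}a-b&\sqrt{ab}\\ \sqrt{ab}&0\end{smallmatrix}\right)$.
\end{proof}

\section{A proof of Theorem A for $\f{sl}_n$}\label{sec_A}

Let $V$ be a complex $K$-module of dimension $n$. By the first fundamental
theorem, node $k$ is good if and only if $K\times SL_k$ has invariants on
$V\otimes\C^k$. Equivalently, $iP$ is balanced for some orthogonal projection
$P$ of rank $k$. In this sense $k=n$ is always good. A value that is good for a
submodule is good for $V$. The main step is the following.

\begin{prop}\label{prop_key}
Let $p\geq1$. Suppose that $K$ has invariants on $W^p$, but none on $(W')^p$
for any proper submodule $W'\subset W$. Then $V=W\oplus\C^{p-1}$ is small,
where $K$ acts trivially on $\C^{p-1}$.
\end{prop}
\begin{proof}
Suppose that $k$ is bad. By duality we may assume $2k\leq n$.

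\smallskip\emph{Step 1: an inequality.}
The trivial summand makes all $k<p$ good. Every irreducible $SL_p$-module
occurs in $\C[(\C^p)^{p-1}]$. Pairing a suitable one with a submodule of
$\C[W\otimes\C^p]^K$ of positive degree shows that $p$ is good. Thus
$s:=k-p\geq1$. If $p=1$, then $W^K=0$ by minimality, and $2$ is good by Lemma
\ref{lem_tools}(b). Thus $k\geq3$.

Let $y_j$ be the transcendence degree of $\C[W^j]^K$, so that $y_p\geq1$. A
generic $K$-orbit in $V\otimes\C^k$ has codimension $y_k+k(p-1)$. This is at
most $k^2-1$, because $K\times SL_k$ has a dense orbit. Hence
\begin{equation}\label{eq_y}
y_k<k(s+1).
\end{equation}

\emph{Step 2: a large factor $SL_m$.}
The index of $V\otimes\C^k$ at $SL_k$ is $n/2k\geq1$. By Lemma \ref{lem_index},
$K$ has a simple factor $K_1$ at which the index of $W$ is positive and less
than $1/k\leq1/3$. The indices in Theorem \ref{thm_lists}(b) leave four cases.

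(i) $W$ has just one nontrivial $K_1$-constituent $M$, and it is sporadic. It
is a $K$-submodule. If $M$ is orthogonal, then $k\leq4$, and the Gram
determinant shows that $k$ is good. Otherwise $k=3$, which is good by Theorem
\ref{thm_lists}(c).

(ii) $K_1$ acts through $SO_m$, and the sum of the nontrivial
$K_1$-constituents is $\C^m\otimes A$. Here and below the other factors of $K$
act on $A$, and $a=\dim A$. Then $ka<m-2$, and the Gram determinant of $ka$
vectors shows that $k$ is good.

(iii) The same, with $K_1=Sp_m$. Then $ka\leq m+1$, so the Gram map
$\C^m\otimes A\otimes\C^k\to\Lambda^2(A\otimes\C^k)$ is onto. If $ka$ is even,
the Pfaffian shows that $k$ is good. If $a\geq3$, the target has dimension
greater than $\dim(SL(A)\times SL_k)$, and again $k$ is good. So $a=1$ and $k$
is odd. If $p\geq2$, then $k-1$ is good for $W$, by the Pfaffian, and adding a
trivial line makes $k$ good for $V$. If $p=1$, then no invariant on $W$
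involves the summand $\C^m$, which contradicts minimality.

So we are in the fourth case: $K_1=SL_m$ and
\[
W=(\C^m\otimes A)\oplus(\C^{m*}\otimes B)\oplus W',\qquad k(a+b)<2m,
\]
where $K_1$ acts trivially on $W'$, and we may assume $a\geq b=\dim B\geq0$.

\smallskip\emph{Step 3: the case $pa\geq m$.}
If $a=1$, then $m\leq p$, so $W=\C^m$ by minimality. This gives
$n=m+p-1<2k$, which is false. Thus $a\geq2$. From
$2(m-a)\geq a(k-2)+1\geq2k-3$ we get $m-a\geq k-1$, and therefore
$sm-a\geq sk-1$.

Let $H$ be the stabilizer of a generic point of $W^p$. The first component of
this point is an $H$-equivariant surjection $(A^*)^p\to\C^m$. So the action of
$H$ on $\C^m$ is determined by its action on $A$, and the $H$-orbits in
$(\C^m\otimes A)^s$ have dimension at most $a^2-1$. Now $y_k-y_p$ is the
codimension of a generic $H$-orbit in $W^s$. Hence
\[
y_k\geq1+sma-(a^2-1)=2+a(sm-a)\geq2sk\geq k(s+1),
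\]
contrary to \eqref{eq_y}.

\smallskip\emph{Step 4: the case $pa<m$.}
For $v,v'\in W$, let $c(v,v')\in A\otimes B$ be the contraction of the first
component of $v$ with the second component of $v'$. The $K_1$-invariants of
$x=(v_1,\dots,v_p)\in W^p$ form a polynomial ring in the coordinates of the
$c(v_i,v_j)$ and of the $W'$-components. By minimality, a nonconstant
$K$-invariant depends on some $c(v_i,v_j)$. Its derivative with respect to
that argument is a nonzero equivariant polynomial map
$\phi:W^p\to(A\otimes B)^*$. We obtain $k^2-p^2$ invariants on $W^k$:
\[
\langle\phi(x),c(v_i,v_j)\rangle,\qquad 1\leq i,j\leq k,\quad\max(i,j)>p.
\]
For generic fixed $x$ they are algebraically independent functions of
$v_{p+1},\dots,v_k$. Indeed, the $pa$ vectors in $\C^m$ given by $x$ are
linearly independent, so the $sb$ new covectors can be given generic pairings
with them. Since $kb<m$, all $kb$ covectors may be taken linearly independent,
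so the $sa$ new vectors can be given arbitrary pairings with these. Hence
\[
y_k\geq y_p+k^2-p^2\geq1+sk+sp\geq sk+s+p=k(s+1),
\]
again contrary to \eqref{eq_y}.
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
Suppose that $\f k_1$ is as in the theorem, and let $k=1+\dim V^{K_1}$. Then
$k<n$ and $\C[V\otimes\C^k]^{K_1}=\C[V^{K_1}\otimes\C^k]$. The group $SL_k$
has no invariants on $k-1$ vectors, so $k$ is bad.

Conversely, suppose that $V$ is not small. Let $V_0$ be a small submodule of
the largest possible dimension $p-1\geq0$, and write $V=V_0\oplus V_1$. Then
$V_1\neq0$. If $K$ had invariants on $V_1^p$, Proposition \ref{prop_key} would
apply to some submodule $W\neq0$ of $V_1$, and $V_0\oplus W$ would be small by
Lemma \ref{lem_glue}(a). So $K$ has a dense orbit on $V_1^p$.

Write $\f k=\f k_1\oplus\f k_2$, where $\f k_1$ is the kernel of the action on
$V_0$, and put $R=\C[V_1\otimes\C^p]^{K_1}$. It is enough to show that $R=\C$,
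since then $\f k_1\neq0$ and $V^{K_1}=V_0$. We know that $R^{K_2}=\C$, so we may
assume $\f k_2\neq0$. Then $p\geq3$ and $\dim K_2<\dim SL_p$. The group $K_2$
has a dense orbit $K_2/H$ in $\operatorname{Spec}R$. The commuting action of
$SL_p$ preserves this orbit and factors through $N_{K_2}(H)/H$. By the
inequality of dimensions, $SL_p$ acts trivially on $R$.

Now write $V_1=\bigoplus_i M_i\otimes A_i$, with $M_i$ an irreducible
$K_1$-module and $A_i$ a $K_2$-module. The group
$\Gamma=\prod_iSL(A_i\otimes\C^p)$ acts on $R$. The kernel is a normal subgroup
containing the image of $SL_p$, which is noncentral in every factor. So $\Gamma$
acts trivially. Since $K_2$ acts through $\Gamma$, we have $R=R^{K_2}=\C$.
\end{proof}

\begin{cor}\label{cor_A}
Let $\f k\subseteq\f{sl}(V)$ be semisimple.
\begin{enumerate}
\item If $V$ is irreducible, then $\f k$ is small if and only if $K$ has
invariants on $V$. The exceptions are thus the irreducible modules with a dense
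orbit, which are classified in \cite{SK}.
\item If $\f k$ is simple, then it is small except in the following cases and
their duals: $V$ is listed in Theorem \ref{thm_lists}(a); $\f k=\f{sl}_m$ and
$V$ is the sum of $(\C^m)^a$ and $j$ trivial lines, with $a(j+1)<m$; or
$\f k=\f{sl}_m$ with $m\geq5$ odd and $V=\Lambda^2\C^m\oplus\C$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), $V^{\f k_1}=0$ for every ideal $\f k_1\neq0$. In (2), $\f k_1=\f k$,
and Theorem \ref{thm_lists}(a) applies.
\end{proof}

\section{A proof of Theorem A for $\f{sp}_{2r}$ and $\f{so}_n$}\label{sec_BCD}

We shall use the following \emph{pairing principle}. If $N$ objects are
coloured, and no colour is used more than $(N+1)/2$ times, then there are
$\lfloor N/2\rfloor$ disjoint pairs of differently coloured objects. To see
this, list the objects by colour and pair the $j$th with the
$(j+\lceil N/2\rceil)$th.

\subsection{The symplectic case.}
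Let $V=\HH^r$. Call a conjugate of $\operatorname{diag}(i,\dots,i,0,\dots,0)$,
with $k$ nonzero entries, a \emph{$k$-structure}. Node $k$ is good if and only
if there is a balanced $k$-structure. We have $\dim X_k=k(4r-3k+1)/2+1$, which
is concave in $k$ and at least $2r$.

\begin{lemma}\label{lem_sp}
If $\f k\subsetneq\f{sp}_{2r}$ is irreducible on $\C^{2r}$, then it is small.
\end{lemma}
\begin{proof}
If $\f k$ is not simple, then it acts through $Sp(a)\times SO(b)$ on
$\HH^a\otimes\R^b$, with $b\geq3$. A diagonal matrix whose entries $u_{st}$
$(s\leq a$, $t\leq b)$ are zero or unit imaginary quaternions is balanced if
$\sum_tu_{st}=0$ for each $s$. For each $s$, the number of nonzero entries can
be any of $0,2,3,\dots,b$. So every $k\geq2$ is good. Node $1$ is good because
the Gram map $\C^{2a}\otimes\C^b\to\f{so}_b$ takes values that are not
nilpotent.

Let $\f k$ be simple. By dimension, only the six exceptional symplectic
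modules of Theorem \ref{thm_lists}(d) need attention. Node $1$ is good by
Theorem \ref{thm_lists}(a), and node $2$ by Lemma \ref{lem_tools}(b). For
$k\geq3$ we have $\dim X_k\geq\min(6r-11,\binom{r+1}2+1)$, which exceeds
$\dim\f k$ in all six cases.
\end{proof}

\begin{proof}[Proof of Theorem A(2) for $\f{sp}_{2r}$]
The group $SL_2^{\,r}$ has a dense orbit on $X_1=\C^{2r}$. If $2m>r$, then an
element balanced for $\f{sp}_{2m}$ has a zero diagonal block of size $m$, so it
is not invertible. Thus neither entry of Table \ref{tab_main} is small.

Suppose that $V$ is not small. Let $V_0=\HH^{r_0}$ be a small submodule of
largest dimension, and decompose its complement into irreducible quaternionic
modules $V_j=\HH^{r_j}$. Any module of the form $U\oplus U^*$ is small by Lemma
\ref{lem_tools}(c). So Lemmas \ref{lem_glue} and \ref{lem_sp} show that the
$V_j$ are the natural modules of distinct factors $\f{sp}_{2r_j}$ of $\f k$,
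and that $r_j>r_0$. These factors therefore act trivially on $V_0$. If $r_0=0$,
or if $2r_j>r$ for some $j$, then $\f k$ contains an entry of the table.

Otherwise, colour the coordinate lines by the summand containing them. A pair
of differently coloured lines carries the balanced $2$-structure
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and some line of
$V_0$, which we take as a coordinate line, carries a balanced $1$-structure.
Apply the pairing principle to all the lines when $k$ is even, and to all but
this one when $k$ is odd. Every $k$ is good, a contradiction.
\end{proof}

\subsection{The orthogonal case: irreducible modules.}
Let $V=\R^n$. A \emph{$k$-structure} is now a skew operator $J$ of rank $2k$
with $J^3=-J$. We call the \emph{value} $k$ good if there is a balanced
$k$-structure. For $k<\lfloor(n-1)/2\rfloor$ this means that node $k$ is good.
The remaining one or two nodes are the \emph{spin nodes}. They are good if and
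only if the value $(n-1)/2$ is good, for odd $n$, or there are balanced complex
structures of both orientations, for even $n$. The value $1$ is bad if and only
if $K_c$ is transitive on the sphere. We have $\dim X_k=k(2n-3k-1)/2+1$, except
at the spin nodes, where the dimension is $\binom{\lceil n/2\rceil}2+1$.

\begin{lemma}\label{lem_spheres}\
\begin{enumerate}
\item[(a)] For $SU(m)$ on $\C^m$, the good values are $m$ and the even
$k\leq m$.
\item[(b)] For $Sp(q)$ or $Sp(q)Sp(1)$ on $\HH^q$ with $q\geq2$, and for
$Spin(9)$ on $\R^{16}$, the values $2\leq k\leq n/2-2$ and $k=n/2$ are good.
\item[(c)] For $G_2$ on $\R^7$ and for $Spin(7)$ on $\R^8$, the nonzero balanced
elements are multiples of $3$-structures and of $4$-structures, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The balanced elements are the operators $ci+A$ with $c$ real and $A$ skew
and antilinear. The square of such an operator is $-c^2+A^2$, so it is invertible
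unless $c=0$. The operators $A$ correspond to complex skew forms, whose complex
rank is even.

(b) We use the following remark. If a subgroup $S\subseteq K_c$ has finite
centralizer in $K_c$, then every skew operator commuting with $S$ is balanced.
Write $[d]$ for the irreducible $SU(2)$-module of dimension $d$.

For the first two groups it suffices to treat $Sp(q)Sp(1)$. An operator that is
balanced on a coordinate subspace $\HH^{q'}$ remains balanced when extended by
zero. Right multiplication of the coordinates by unit imaginary quaternions
with sum zero is a balanced $2t$-structure on $\HH^t$, for any $t\geq2$. On
$\HH^2$ the value $2$ is good: triality fixes node $2$ and takes our algebra to
$\f{so}_5\oplus\f{so}_3$. On $\HH^3$ the value $3$ is good: let $S=SU(2)$ act by
$[4]+[2]$ on $\C^6$ and by $[2]$ on $\C^2$, so that $\HH^3=[5]+2[3]+[1]$, and
use the complex structure on $[3]\otimes\R^2$. On $\HH^4$ the value $5$ is good
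by dimension, since $39\leq41$. Sums of these structures give all the stated
values.

For $Spin(9)$, the values $4,5,6$ are good by dimension. If $S$ acts on $\R^9$
as $[5]+[3]+[1]$, then $\R^{16}=2[5]+2[3]$, so $3$ and $8$ are good. Finally, let
$\gamma_1,\dots,\gamma_9$ be the symmetric Clifford generators, and write
$\gamma_{123}=\gamma_1\gamma_2\gamma_3$, and so on. Then
$\frac14\gamma_{123}(1+\gamma_{2345})(1+\gamma_{1346})$ is a $2$-structure. It
is a combination of products of three distinct generators, so it is balanced.

(c) The balanced elements are the cross products with a vector, and the
Clifford multiplications by a vector, respectively.
\end{proof}

\begin{lemma}\label{lem_so}
An irreducible real module is small unless $K_c$ is transitive on its sphere.
\end{lemma}
\begin{proof}
We may assume that $\f k\neq0$ acts faithfully. Assume that $K_c$ is not
transitive on the sphere, so that the value $1$ is good.

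Suppose first that $V=\C^m$ has an invariant complex structure. Let $u,u'$ be
highest and lowest weight vectors of length one. The difference of their weights
is a sum of two nonzero dominant weights. So it is a root only for the natural
modules of $SU(m)$ and $Sp(m/2)$, which are excluded. Hence
$\f k u\perp u'$, and the $1$-structures $u\wedge u'$ and $iu\wedge iu'$ are
balanced. Add to these, with either sign, antilinear structures on the
complement of $\C u+\C u'$. We obtain all values $k\leq2\lfloor m/2\rfloor$,
and both orientations if $m$ is even. If $m$ is odd, the complex structures
$\pm i$ have opposite orientations. So $V$ is small.

From now on $V\otimes\C$ is irreducible. Suppose that $\f k$ is not simple. Then
it acts through $SO(a)\times SO(b)$ on real $a\times b$ matrices, with
$a,b\geq3$, or through $Sp(a)\times Sp(b)$ on quaternionic ones, with $a\geq b$.
If two real basis vectors lie in different rows and different columns, then
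their wedge product is balanced. So it is enough to divide all the basis
vectors, or all but one, into such pairs. In the real case this is possible because a
connected vertex-transitive graph has a matching that misses at most one vertex
\cite[Theorem 3.5.1]{GR}. In the quaternionic case with $b\geq2$, pair $1,i$ in
position $(s,t)$ with $j,k$ in position $(s+1,t+1)$, reading the indices
cyclically.

If $b=1$, then $\f k=\f k'\oplus\f{sl}_2$ with $\f k'\subsetneq\f{sp}_{2a}$
irreducible. By Lemma \ref{lem_spheres}(b), only the spin nodes remain. For
$a=2$ we have $\dim\f k=6$, and they are good by dimension. Let $a\geq3$. By
Lemma \ref{lem_sp} we may assume that left multiplication by $i$ on the first
coordinate is balanced. Add to it a balanced right multiplication on the other
$a-1$ coordinates. The result has orientation opposite to that of a balanced
right multiplication on all $a$ coordinates.

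Finally let $\f k$ be simple. Then $n=5$ or $n\geq7$, so all $X_k$ have dimension
at least $n-1$. By dimension and Theorem \ref{thm_lists}(d), we need only consider
adjoint modules, $(F_4,\C^{26})$, and the second fundamental module of $C_q$. For
the last, $n\geq14$ and $\dim\f k\leq3n/2$. Node $2$ is good by Lemma
\ref{lem_tools}(b). At the later nodes,
$\dim X_k\geq\min\bigl(3n-14,\binom{\lceil n/2\rceil}2+1\bigr)$. This is $11$
for $n=10$, it is $64$ for $n=26$, and it is at least $3n/2$ for $n\geq14$. Only
the adjoint module of $\f{sl}_3$ is left. There the half-spin modules also
restrict to the adjoint module, so the spin nodes are good together with node
$1$.
\end{proof}

\subsection{The orthogonal case: the general module.}
Let $V=V_1\oplus V_2$ with $\dim V_i=n_i$. Take balanced $k_i$-structures on
the $V_i$, and let $0\leq t\leq\min(n_1-2k_1,n_2-2k_2)$. Adding $t$ rotations in
planes that join the two kernels gives a balanced $(k_1+k_2+t)$-structure, which
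we denote by $(k_1,k_2,t)$. If it is a complex structure, and if $t>0$ or some
$k_i$ is odd, then a change of sign gives the opposite orientation as well.

\begin{proof}[Proof of Theorem A(2) for $\f{so}_n$]
We first show that the entries of Table \ref{tab_main} are not small. When an
entry is listed for several $n$, it is enough to take the largest.

An element balanced for $\f{so}_m$ has rank at most $2(n-m)$, which is less than
$2\lfloor n/2\rfloor$ when $2m\geq n+2$. For the groups that are transitive on
the sphere, the value $1$ is bad. Deleting a row and a column lowers the rank by
at most $2$. So Lemma \ref{lem_spheres}(c) shows that the value $2$ is bad for
$G_2$ when $n\leq8$, and that the value $3$ is bad for $\f{spin}_7$ when
$n\leq10$.

Consider an entry $\f k_1\oplus\f{so}_d$, and write $V=V'\oplus\R^d$. A balanced
complex structure maps $\R^d$ into $V'$. Its diagonal block on $V'$ is therefore
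a balanced $l$-structure, with $l=n/2-d$. In the table, $l$ is odd and less than
$m$ when $\f k_1=\f{sl}_m$. It is $1$ for $\f{sp}_{2q}$ and $\f{spin}_9$, it is
$2$ for $G_2$, and it is $3$ for $\f{spin}_7$. In each case $l$ is bad for $V'$.

There remains $\f{spin}_7\oplus\f{sl}_2$ on $\R^8\oplus\C^2$. The first diagonal
block of a complex structure has $1$ as a singular value, since $8>4$. If the
structure is balanced, Lemma \ref{lem_spheres}(c) shows that this block is
itself a complex structure, so the off-diagonal blocks vanish. The balanced
complex structures thus form the connected set $S^6\times S^2$, and only one
orientation occurs.

\smallskip
Conversely, suppose that $V$ is not small. If no irreducible summand has
dimension greater than $(n+1)/2$, the pairing principle gives a balanced Cartan
subalgebra. So $V=V_1\oplus V_2$, with $V_1$ irreducible and $n_1\geq n_2+2$. Let
$\f k_i$ be the image of $\f k$ on $V_i$. By Lemma \ref{lem_glue}(c), $V_1$ is not
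small. By Lemma \ref{lem_so}, $\f k_1$ is on the list in Theorem
\ref{thm_lists}(e).

\smallskip\emph{Case 1: $\f k_1=\f{so}_{n_1}$.} This algebra has no nontrivial
real module of dimension at most $n_1-2$. It therefore acts trivially on $V_2$,
and $\f k$ contains the first entry for $\f{so}_n$.

\smallskip\emph{Case 2: $\f k_1$ is as in Lemma \ref{lem_spheres}(a) or (b).}
If $n_2=0$, then $\f k$ contains an entry of the table. Let $n_2>0$. Every even
value is good for $V_1$. If $k\leq n_2$, use $(0,0,k)$. If $n_2<k<n/2$, use
$(k-t,0,t)$, where $t\in\{n_2-1,n_2\}$ and $k-t$ is even. So $n$ is even and a
spin node is bad. Put $l=(n_1-n_2)/2$.

The value $l$ is bad for $V_1$, since otherwise we could use $(l,0,n_2)$. In
particular $l$ is odd. The value $1$ is bad for $V_2$, since otherwise we could
use $(l+1,1,n_2-2)$. So $\f k_2$ is on the list in Theorem \ref{thm_lists}(e), and
$n_2\geq4$. If $\f k_2\neq\f{so}_{n_2}$, then Lemma \ref{lem_spheres} provides
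$(n_1/2,n_2/2,0)$, and one of the first two entries is odd because $l$ is. Hence
$\f k_2=\f{so}_{n_2}$. Moreover $l\leq n_1/2-2$, so $l=1$ in the case of Lemma
\ref{lem_spheres}(b). Thus $\f k_1\oplus\f k_2$ contains an entry of the table.

We have $\f k=\f k_1\oplus\f k_2$ unless $\f k_1$ and $\f k_2$ have a common
simple factor. This happens only for $\f{sl}_4$ on $\C^4\oplus\R^6$. There the
spin nodes are good by dimension, since $15\leq22$.

\smallskip\emph{Case 3: $\f k_1=G_2$ or $\f{spin}_7$.} Here $n_2\leq6$, so
$\f k=\f k_1\oplus\f k_2$. We record the possibilities for $\f k_2\neq0$. For
$n_2=3$ it is $\f{so}_3$. For $n_2=4$ it is $\f{so}_3$ (for which the value $1$
is good), $\f{sl}_2$ (for which $2$ is good), or $\f{so}_4$. For $n_2=5,6$, the
spin nodes of $V_2$ are good unless there are no invariants on the spin module
$\C^4$. In that event $\f k_2$ acts on $\C^4$ as $\f{sl}_4$, $\f{sp}_4$ or the
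block diagonal $\f{sl}_2\oplus\f{sl}_2$, so it contains $\f{so}_4$.

Let $\f k_1=G_2$, so that $n_2\leq5$. If $n_2\leq1$, we are in the table.
Otherwise $(0,0,t)$ and $(3,0,t)$ show that all values $k\leq\max(n_2,4)$ are good.
This leaves the spin nodes for $n_2=3,4,5$. By means of $(3,k_2,t)$, they are
good if $V_2$ has a good value $k_2\geq n_2/2-1$. So $\f k_2$ contains
$\f{so}_3$, $\f{so}_4$, $\f{so}_4$, respectively, as in the table.

Let $\f k_1=\f{spin}_7$. If $n_2\leq2$, then $\f k$ contains an entry of the
table ($G_2$, when $n_2=0$). Otherwise all values $k\leq\max(n_2,4)$ are good,
which leaves only the spin nodes. By means of $(4,k_2,0)$, they are good if the
spin nodes of $V_2$ are. So $\f k_2$ contains $\f{so}_3$ if $n_2=3$, it contains
$\f{so}_3$ or $\f{sl}_2$ if $n_2=4$, and it contains $\f{so}_4$ if $n_2=5,6$.
These are the remaining entries.
\end{proof}

\section{A proof of Theorem A for the exceptional algebras}\label{sec_E}

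A proper semisimple subalgebra that is not small has dimension greater than
$\min_i\dim X_i$. By Dynkin's classification \cite{Dy}, it lies in one of the
maximal semisimple subalgebras in Table \ref{tab_exc}. We denote modules by
their dimensions, and take branching rules from \cite{MP}. For the octonionic
models, see \cite{LM}.

\subsection{The small maximal subalgebras.}
Suppose that $\f k$ lies in a subalgebra $\f m$ of maximal rank, and let
$\beta_1,\dots,\beta_d$ be strongly orthogonal roots of $\f g$ that are not roots
of $\f m$. Conjugating inside the corresponding root subalgebras, we see that
\begin{equation}\label{eq_roots}
\beta_1+\dots+\beta_d\ \text{ is conjugate to a balanced element.}
\end{equation}
In type $E$, the node of the adjoint module is therefore good whenever
$\f m\neq\f g$.

\begin{lemma}\label{lem_max}
The subalgebras in the third column of Table \ref{tab_exc} are small. So is every
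semisimple subalgebra of $E_8$ of rank $8$ and dimension at most $93$.
\end{lemma}
\begin{proof}
Lemma \ref{lem_tools}(c) covers $C_3A_1$, $C_4$, $A_7$ and $D_8$. In the other
cases we mention only the nodes that are not good by dimension.

Let $\f k\subset E_8$ have rank $8$ and dimension at most $93$. Each root is
orthogonal to $126$ roots, so there are two orthogonal roots outside $\f k$.
Their sum is conjugate to $\om_1$. Nodes $8$ and $1$ are good by
\eqref{eq_roots}, and node $7$ by Lemma \ref{lem_tools}(b).

For $A_5A_2\subset E_7$, node $1$ is good by \eqref{eq_roots}. The module $56$
contains $(6,3)$ and its dual, so $S^2(56)=\f g\oplus L(2\om_7)$ has a fixed
vector. Since $\f g^K=0$, node $7$ is good.

For $A_2^3\subset E_6$, node $2$ is good by \eqref{eq_roots}. The module $27$
consists of triples of $3\times3$ matrices, and $X_1$ is the singular locus of
the cubic $\det a+\det b+\det c-\tr(abc)$. It contains $(I,I,I)$, where the
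invariant $\det a$ is nonzero. So nodes $1$ and $6$ are good.

The other four subalgebras contain $G_2=\operatorname{Der}\OO$. For
$G_2A_1\subset F_4$, let $S$ be a long root $SU(2)$ in $G_2$. Then
$\f g^S=\f{sp}_6$, and $\f k^S=\f{sl}_2\oplus\f{so}_3$ acts irreducibly on $\C^6$.
An element of $\f g^S$ that is orthogonal to $\f k^S$ is orthogonal to $\f k$.
Since $\f{sp}_6$ contains long and short roots of $F_4$, Lemma \ref{lem_sp} shows
that nodes $1$ and $4$ are good.

In the Tits construction of $F_4\subset E_6\subset E_7\subset E_8$, the
complement of $\f k$ is $\OO_0\otimes H_3(\mathbb A)_0$, with
$\mathbb A=\R,\C,\HH,\OO$. These complements are nested, and long roots remain
long. So the adjoint node is good in all four cases. This settles $G_2F_4$, and
leaves the modules $27$ of $E_6$ and $56$ of $E_7$. Projection to the $G_2$-fixed
vectors is $K$-equivariant; it takes the real part of each octonion. It is
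enough to find a point of the cone $X_1$ or $X_7$ at whose projection the
invariant cubic or quartic is nonzero.

In $27=H_3(\OO)\otimes\C$, take $xx^*$ with $x=(1,i,j)^T$. It projects to $I$. In
$56$, take $(1,A,A^\#,\det A)$, where $A$ has zero diagonal and its off-diagonal
entries are orthonormal imaginary octonions $a,b,c$ with $c\perp ab$. It projects
to $(1,0,-I,0)$, where the quartic is a nonzero multiple of $\det(-I)$.
\end{proof}

\subsection{The entries of the table are not small.}
The subalgebras $A_2\subset G_2$, $D_4\subset F_4$, $D_6\subset E_7$,
$E_6\subset E_7$ and $E_7\subset E_8$ violate the inequality of Lemma
\ref{lem_tools}(d).

For $B_4\subset E_6$, the space of balanced elements is $1+9+16+16$. The
stabilizer of a vector in $9$ contains $Spin(8)$, under which $16+16$ splits into
four half-spin modules. Fixing vectors in these in turn leaves at least
$Spin(7)$, $G_2$, $SU(3)$ and $SU(2)$. So no balanced element has finite
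stabilizer, and Lemma \ref{lem_tools}(d) applies.

Under $A_5A_1\subset E_6$, the module $27$ consists of triples $(\eta,u_1,u_2)$
with $\eta\in\Lambda^2\C^{6*}$ and $u_i\in\C^6$. The cubic is
$\operatorname{Pf}(\eta)+\eta(u_1,u_2)$. Its singular locus $X_1$ contains the
triples in which $\eta$ has rank $4$ and $u_1,u_2$ is a basis of $\ker\eta$ with
$u_1\wedge u_2=-d\operatorname{Pf}(\eta)$. They form a set of dimension
$14+3=\dim X_1$, on which $SL_6$ is transitive. The factor $SL_2$ is transitive
on these bases for fixed $\eta$. The group $SL_5$ has a dense orbit on the forms
of rank $4$: generically $\eta=\eta'+\xi\wedge e_6^*$, where
$\eta'\in\Lambda^2\C^{5*}$ has rank $4$ and $\xi\neq0$ lies in its support, and
$Sp_4$ is transitive on such $\xi$. So node $1$ is bad for $A_5$ and for $A_4A_1$.

Under $D_6A_1\subset E_7$, the module $56$ consists of triples $(u_1,u_2,\psi)$
with $u_i\in\C^{12}$ and $\psi$ a half-spinor. The quadrics vanishing on $X_7$ are
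the components of the moment map $56\to\f g$. They say that the $u_i$ span an
isotropic subspace, that the Clifford products $u_i\cdot\psi$ vanish, and that
$u_1\wedge u_2=Q(\psi)$ for a certain nonzero quadratic map $Q$. The components of
$u_1\wedge u_2$ are not among these quadrics. So $X_7$ has a point with $u_1,u_2$
independent, and then $\psi\neq0$. The isotropic frames $(u_1,u_2)$ form one
$D_6$-orbit, of dimension $21$. In it, $B_5A_1$ has a dense orbit: use $SL_2$ to
make the twelfth coordinates equal to $(1,0)$, and apply Witt's theorem in
$\C^{11}$. The stabilizer of such a frame in $Spin_{11}$ contains $Spin_8$. The
half-spinors killed by $u_1$ and $u_2$ form an $8$-dimensional module of $Spin_8$,
in which every nonzero orbit has dimension $7$. So $B_5A_1$ has an orbit of
dimension $28=\dim X_7$, and node $7$ is bad.

The entry $F_4A_1\subset E_7$ is treated in Section \ref{sec_example}.

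\subsection{The table is complete.}
Let $\f k\subsetneq\f g$ be a semisimple subalgebra that is not small. By Lemma
\ref{lem_max}, it lies in a subalgebra from the last column of Table
\ref{tab_exc}.

\smallskip\emph{The algebra $G_2$.} Since $\dim\f k>6$, we have $\f k=A_2$.

\smallskip\emph{The algebra $F_4$.} We have $\f k\subseteq\f{so}_9$ and
$\dim\f k>16$. If $\f k\not\supseteq D_4$, then $\f k$ is
$\f{so}_6\oplus\f{so}_3$, $\f{so}_7$ or $\f{spin}_7$, and the last two are
conjugate in $F_4$. Nodes $2$ and $3$ are good by dimension. Node $4$ is good
because $B_4$ fixes a vector in $26$. A long root is a $2$-structure on $\R^9$,
so $(0,0,2)$ shows that node $1$ is good. Hence $\f k\supseteq D_4$.

\smallskip\emph{The algebra $E_6$.} If $\f k\subseteq D_5$, then it has fixed
vectors in $27$ and in $\f g$, so nodes $1,2,6$ are good. Hence $\dim\f k>26$, and
$\f k$ is $D_4$, $B_4$ or $D_5$. If $\f k\subseteq F_4$, then it is not small in
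$F_4$, so it is $D_4$, $B_4$ or $F_4$. But $D_4$ is small: it fixes a
$3$-dimensional subspace of $27$, hence vectors in $L(\om_3)=\Lambda^2(27)$ and
$L(\om_4)=\Lambda^3(27)$. In both cases $\f k\supseteq B_4$.

Let $\f k\subseteq A_5A_1$, with projection $\f k'\subseteq\f{sl}_6$. Then
$\dim\f k'\geq15$. If $\f k'$ is $A_5$ or $A_4$, then $\f k$ contains $A_5$ or
equals $A_4A_1$, because $A_4\subset D_5$ is small. Otherwise $\f k'$ lies in
$\f{sl}_3\oplus\f{sl}_3$, $\f{sp}_6$, $\f{so}_6$ or $\f{sl}_4\oplus\f{sl}_2$. In
the first case $\f k\subseteq A_2^3$, which is small. In the other three,
$\dim\f k\leq24$, so only nodes $1$ and $6$ of $E_6$ can be bad. But nodes $2$ and
$4$ of $\f{sl}_6$ are good for $\f k'$, and the corresponding weights of
$\f{sl}_6$ are weights of $27$ and its dual. So nodes $1$ and $6$ are good as well.

\smallskip\emph{The algebra $E_7$.} First let $\f k\subseteq\f m=D_6A_1$, with
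projection $\f k'\subseteq\f{so}_{12}$. The pair $(\f g,\f m)$ is symmetric. Its
Satake diagram has no arrows, and its black nodes are $2,5,7$. So, for a maximally
split Cartan subalgebra, the projection of $\om_i$ to $\f m$ is $0$ for
$i=1,3,4,6$, and is $\alpha_i/2$ for $i=2,5,7$. The root subalgebra of such an
$\alpha_i$ lies in $\f m$ and has Dynkin index one, so it lies in one factor of
$\f m$. It has fixed vectors in $\f g/\f m=(32,2)$, so it is a root subalgebra
of $D_6$. It follows that $\f k$ is small if the value $2$ is good for $\f k'$ on
$\R^{12}$.

So this value is bad, and $\R^{12}$ has no submodule of dimension between $2$ and
$10$. By Lemmas \ref{lem_so} and \ref{lem_spheres}, $\f k'$ is $\f{so}_{11}$ or
$\f{so}_{12}$. Now $B_5$ is small, because each of $L(\om_2)$, $L(\om_5)$ and
$L(\om_7)$ contains the $\f m$-module $(12,2)$, which has $B_5$-fixed vectors.
Hence $\f k$ contains $B_5A_1$ or $D_6$.

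Now let $\f k$ be a proper subalgebra of $E_6$ or of $F_4A_1$. It has dimension
greater than $28$, and $C_4$ is small in $E_6$. So $\f k$ equals $F_4$, or lies in
$D_5$, $A_5A_1$ or $B_4A_1$. These three lie in conjugates of $D_6A_1$. (For the
last, the centre of $Spin_9$ fixes a subalgebra of dimension $69$ in
$\f g=(52,1)+(1,3)+(26,3)$.) Finally $F_4$ is small. Node $4$ is good by
dimension, and the other fundamental modules contain the $E_6$-module $27$, which
has an $F_4$-fixed vector.

\smallskip\emph{The algebra $E_8$.} We have $\f k\subseteq E_7A_1$. If
$\f k\not\supseteq E_7$, then its projection to $E_7$ is a proper subalgebra of
dimension at least $56$. So $\f k$ lies in $E_6A_2$, $D_6A_1A_1$ or $A_7A_1$. All
three are small by Lemma \ref{lem_max}. Hence $\f k\supseteq E_7$.

\section{Example: $F_4A_1$ in $E_7$}\label{sec_example}

The following computation completes the proof of Theorem A.

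\begin{prop}
For $\f k=F_4A_1\subset E_7$, the group $K$ has a dense orbit on $X_2$.
\end{prop}
\begin{proof}
Let $\f{sl}_3\subset F_4$ be generated by long roots. Its centralizer in $\f g$
is $\f{sl}(E)$ with $\dim E=6$, and
\[
\f g=\f{sl}_3\oplus\f{sl}(E)\oplus(\C^3\otimes\Lambda^2E)
\oplus(\C^3\otimes\Lambda^2E)^*.
\]
Its centralizer in $\f k$ is $\f{sl}(A)\oplus\f{sl}(B)$, with $\dim A=3$ and
$\dim B=2$. Since $\f{sl}(A)$ has Dynkin index $2$ and commutes with
$\f{sl}(B)$, we may take $E=A\otimes B$. Then
\[
\f k=\f{sl}_3\oplus\bigl(\f{sl}(A)\oplus\f{sl}(B)\bigr)\oplus(\C^3\otimes S^2A)
\oplus(\C^3\otimes S^2A)^*,
\]
where $S^2A$ is embedded in $\Lambda^2E$ as $S^2A\otimes\Lambda^2B$.

Choose bases $a_1,a_2,a_3$ and $b_1,b_2$. Put
\[
e_1=a_1\otimes b_1+a_2\otimes b_2,\qquad e_2=a_2\otimes b_1+a_3\otimes b_2,
\]
and let $E_1=\langle e_1\rangle$, $E_2=\langle e_1,e_2\rangle$. Let
$h\in\f{sl}(E)$ act by $\frac32$ on $e_1$, by $\frac12$ on $e_2$, and by
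$-\frac12$ on a complement of $E_2$. It has integer eigenvalues on $\f g$, and
squared length $\frac72$ when roots have squared length $2$. So it is conjugate
to $\om_2$. Let $\f p$ be the sum of its nonnegative eigenspaces. Then
\[
\f g/\f p=T\oplus\bigl(\C^3\otimes\Lambda^2(E/E_2)\bigr)\oplus
\bigl(\C^3\otimes(E_1\wedge E)\bigr)^*,
\]
where $T$ is the $9$-dimensional tangent space to the variety of flags at
$E_1\subset E_2$. We check that $\f k$ maps onto each of the three summands.

The inclusion of $E_2$ in $A\otimes B$ identifies $A^*$ with the hyperplane of
symmetric matrices in $B\otimes E_2^*$. So the stabilizer of $E_2$ in
$PGL(A)\times PGL(B)$ is a copy of $PGL_2$, transitive on $\mathbb P(E_2)$. The
orbit of the flag thus has dimension $11-2=9$.

The space $E/E_2$ has a basis $z_0,\dots,z_3$ with $a_i\otimes b_1\equiv z_i$ and
$a_i\otimes b_2\equiv-z_{i-1}$. The image of $a_ia_j\in S^2A$ in
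$\Lambda^2(E/E_2)$ is $z_{j-1}\wedge z_i+z_{i-1}\wedge z_j$. These six vectors
are $2z_{01}$, $2z_{12}$, $2z_{23}$, $z_{02}$, $z_{13}$ and $z_{03}-z_{12}$, where
$z_{ij}=z_i\wedge z_j$. They form a basis.

A form $q\in S^2A^*$ vanishes on $E_1\wedge E$ exactly when $a_1$ and $a_2$ lie in
its radical. So the map $S^2A^*\to(E_1\wedge E)^*$ has rank $5$, and is onto.

Thus $K$ has an open orbit on $\mathbb P(X_2)$ through the line fixed by $\f p$.
Finally, let $t\in\f k$ act by $\operatorname{diag}(2,0,-2)$ on $A$ and by
$\operatorname{diag}(-1,1)$ on $B$. Then $te_1=e_1$ and $te_2=-e_2$. So $t\in\f p$,
and $t$ acts on that line by $\tr_E(ht)=1\neq0$. The orbit in $X_2$ is therefore
dense.
\end{proof}

\section{Tables of subalgebras.}\label{sec_tables}

In the rows of Table \ref{tab_main} for $\f{sp}_{2r}$ and $\f{so}_n$, the summands
of a subalgebra act on mutually orthogonal subspaces of the natural module, and
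trivially on what remains. Inside $\f{so}_n$, the algebras $\f{sl}_m$ and
$\f{sp}_{2q}$ act on the sum of their natural module and its dual. The algebras
$\f{so}_d$, $G_2$, $\f{spin}_7$ and $\f{spin}_9$ act on $\C^d$, $\C^7$, $\C^8$ and
$\C^{16}$. In the exceptional algebras, $B_4\subset D_5$,
$B_5A_1\subset D_6A_1$, the subalgebra $F_4A_1$ is maximal, and the other entries
are generated by root spaces.

\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|}\hline
$\f g$ & subalgebra & conditions\\ \hline\hline
$\f{sp}_{2r}$, $r\geq2$ & $\f{sp}_{2m}$ & $2m>r$\\
 & $\f{sp}_2\oplus\dots\oplus\f{sp}_2$ & $r$ summands\\ \hline
$\f{so}_n$, $n\geq7$ & $\f{so}_m$ & $2m\geq n+2$\\
 & $\f{sl}_m$ & $n=2m$\\
 & $\f{sl}_m\oplus\f{so}_{2s}$ & $n=2m+2s$, $2\leq s<m$, $m-s$ odd\\
 & $\f{sp}_{2q}$ & $n=4q$\\
 & $\f{sp}_{2q}\oplus\f{so}_{4q-2}$ & $n=8q-2$\\
 & $G_2$ & $n=7,8$\\
 & $G_2\oplus\f{so}_3$ & $n=10$\\
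 & $G_2\oplus\f{so}_4$ & $n=11,12$\\
 & $\f{spin}_7$ & $n=9,10$\\
 & $\f{spin}_7\oplus\f{so}_3$ & $n=11,12$\\
 & $\f{spin}_7\oplus\f{sl}_2$ & $n=12$\\
 & $\f{spin}_7\oplus\f{so}_4$ & $n=13,14$\\
 & $\f{spin}_9$ & $n=16$\\
 & $\f{spin}_9\oplus\f{so}_{14}$ & $n=30$\\ \hline
$G_2$ & $A_2$ & \\
$F_4$ & $D_4$ & \\
$E_6$ & $A_4A_1$, $A_5$, $B_4$ & \\
$E_7$ & $F_4A_1$, $B_5A_1$, $D_6$, $E_6$ & \\
$E_8$ & $E_7$ & \\ \hline
\end{tabular}
\medskip
\caption{The obstructions to smallness outside type $A$.}\label{tab_main}
\end{table}

\begin{example*}
For $\f k=\f{sl}_3$, the theorem of \cite{WZ} excludes fourteen simple algebras
$\f g$. By Table \ref{tab_main} and Corollary \ref{cor_A}, just four embeddings in
simple algebras fail to be small, up to automorphisms: those in $\f{sl}_3$, in
$\f{sl}_4$, in $\f{sl}(\C^3\oplus\C^3)$, and in $G_2$.
\end{example*}

Table \ref{tab_exc} gives the data used in Section \ref{sec_E}. The dimensions of
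the cones follow from the tables of \cite[\S6]{WZ}. The last two columns together
list the maximal semisimple subalgebras of dimension greater than
$\min_i\dim X_i$.

\begin{table}[ht]
\footnotesize
\begin{tabular}{|c|l|l|l|}\hline
$\f g$ & $\dim X_1,\dim X_2,\dots$ & small & not small\\ \hline\hline
$G_2$ & $6,6$ & & $A_2$\\
$F_4$ & $16,21,21,16$ & $C_3A_1$, $G_2A_1$ & $B_4$\\
$E_6$ & $17,22,26,30,26,17$ & $C_4$, $A_2^3$, $G_2A_2$ & $F_4$, $D_5$, $A_5A_1$\\
$E_7$ & $34,43,48,54,51,43,28$ & $A_7$, $A_5A_2$, $G_2C_3$ & $E_6$, $D_6A_1$, $F_4A_1$\\
$E_8$ & $79,93,99,107,105,98,84,58$ & $D_8$, $A_8$, $E_6A_2$, $G_2F_4$ & $E_7A_1$\\ \hline
\end{tabular}
\medskip
\caption{Cones and large maximal subalgebras of the exceptional algebras.}
\label{tab_exc}
\end{table}

\begin{thebibliography}{AVE67}

\bibitem[AVE67]{AVE}
E.~M. Andreev, \`E.~B. Vinberg, and A.~G. Elashvili.
Orbits of greatest dimension in semisimple linear Lie groups.
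{\em Funct. Anal. Appl.}, 1:257--261, 1967.

\bibitem[Bor50]{Bo}
A.~Borel.
Le plan projectif des octaves et les sph\`eres comme espaces homog\`enes.
{\em C. R. Acad. Sci. Paris}, 230:1378--1380, 1950.

\bibitem[BK94]{BK}
R.~Brylinski and B.~Kostant.
Nilpotent orbits, normality, and Hamiltonian group actions.
{\em J. Amer. Math. Soc.}, 7:269--298, 1994.

\bibitem[CM21]{CM}
B.~Collins and C.~McSwiggen.
Projections of orbital measures and quantum marginal problems.
arXiv:2112.13908.

\bibitem[DV11]{DV}
M.~Duflo and M.~Vergne.
Kirillov's formula and Guillemin--Sternberg conjecture.
arXiv:1110.0987.

\bibitem[Dyn52]{Dy}
E.~B. Dynkin.
Semisimple subalgebras of semisimple Lie algebras.
{\em Mat. Sbornik N.S.}, 30(72):349--462, 1952.

\bibitem[GR01]{GR}
C.~Godsil and G.~Royle.
{\em Algebraic graph theory}.
Springer-Verlag, New York, 2001.

\bibitem[Hec82]{He}
G.~J. Heckman.
Projections of orbits and asymptotic behavior of multiplicities for compact
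connected Lie groups.
{\em Invent. Math.}, 67:333--356, 1982.

\bibitem[Kim87]{Ki}
B.~Kimel'fel'd.
Homogeneous domains on flag manifolds.
{\em J. Math. Anal. Appl.}, 121:506--588, 1987.

\bibitem[LM01]{LM}
J.~M. Landsberg and L.~Manivel.
The projective geometry of Freudenthal's magic square.
{\em J. Algebra}, 239:477--512, 2001.

\bibitem[LW17]{LW}
H.~Lhou and J.~F. Willenbring.
Lowest $\f{sl}(2)$-types in $\f{sl}(n)$-representations.
{\em Represent. Theory}, 21:20--34, 2017.

\bibitem[MP81]{MP}
W.~G. McKay and J.~Patera.
{\em Tables of dimensions, indices, and branching rules for representations of
simple Lie algebras}.
Marcel Dekker, New York, 1981.

\bibitem[MS43]{MS}
D.~Montgomery and H.~Samelson.
Transformation groups of spheres.
{\em Ann. of Math.}, 44:454--470, 1943.

\bibitem[Pan24]{Pa}
D.~I. Panyushev.
Projections of nilpotent orbits in a simple Lie algebra and shared orbits.
arXiv:2410.09876.

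\bibitem[PV94]{PV}
V.~L. Popov and \`E.~B. Vinberg.
Invariant theory.
In {\em Algebraic geometry IV}, Encyclopaedia Math. Sci. 55.
Springer-Verlag, Berlin, 1994.

\bibitem[Riz23]{Ri}
A.~Rizzoli.
Generic stabilizers for simple algebraic groups acting on orthogonal and
symplectic Grassmannians.
arXiv:2308.08214.

\bibitem[SK77]{SK}
M.~Sato and T.~Kimura.
A classification of irreducible prehomogeneous vector spaces and their relative
invariants.
{\em Nagoya Math. J.}, 65:1--155, 1977.

\bibitem[TS21]{TS}
V.~Tsanov and Y.~Staneva.
On reductive subgroups of reductive groups having invariants in almost all
representations.
arXiv:2110.11066.

\bibitem[Vin60]{Vi}
\`E.~B. Vinberg.
Invariant linear connections in a homogeneous space.
{\em Trudy Moskov. Mat. Ob\v s\v c.}, 9:191--210, 1960.
The list is restated in \S2 of D.~Burde and W.~A. Moens, Semisimple
decompositions of Lie algebras and prehomogeneous modules, arXiv:2201.08758.

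\bibitem[WZ07]{WZ}
J.~F. Willenbring and G.~J. Zuckerman.
Small semisimple subalgebras of semisimple Lie algebras.
In {\em Harmonic analysis, group representations, automorphic forms and
invariant theory}, pages 403--429. World Scientific, 2007. arXiv:math/0408302.

\end{thebibliography}

\end{document}
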